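\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\cX{{\mathcal X}}
\def\cL{{\mathcal L}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\def\Nm{\mathop{\rm Nm}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\div{\mathop{\rm div}\nolimits}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Sharp transcendental Liouville inequalities]{Sharp transcendental Liouville inequalities on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a smooth projective variety of dimension $N$ over a number field, with an ample hermitian line bundle. We estimate, at almost every complex point, the smallest value of a nonzero integral section of degree $d$ and norm at most $e^h$. If $N\geq2$, it equals $e^h$ divided by the square root of the number of such sections, up to a factor polynomial in $d+h$. The lower bound also holds on curves. This implies Gasbarri's conjecture on points of type $S_N$, and identifies the optimal constant with an arithmetic self-intersection number.
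\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At an algebraic point, an integral section of a line bundle is either zero or not very small: this is Liouville's inequality. At a transcendental point the box principle produces much smaller values. We ask how small they can be when the point is chosen at random.

Let $X$ be a smooth, geometrically connected projective variety of dimension $N\geq1$ over a number field $K$. Fix $\sigma_0:K\to\C$ and put $M=X_{\sigma_0}(\C)$. Fix an \emph{arithmetic polarization}: a flat projective model $\cX$ over $O_K$ and a relatively ample line bundle $\cL$ on it, with smooth, positive, conjugation invariant metrics. Put $E_d=H^0(\cX,\cL^d)$ and $V_d=E_d\otimes_\Z\R$. We write $\|s\|(z)$ for the norm of $s$ at $z$, and $\|s\|$ for its supremum over all infinite places. After multiplying the metrics by a constant, we may and do assume that $\cL$ is \emph{ample}: for large $d$, sections of norm $<1$ generate $E_d$.

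Following Gasbarri \cite{G}, a point $z\in M$ is of \emph{type $S_a$} if, for some $A$,
$$\log\|s\|(z)\geq-Ad^a(\log^+\|s\|+d)\qquad(d\geq1,\ 0\neq s\in E_d).$$
The main theorem of \cite{G} says that such points form a set of full measure when $a\geq N+1$. It is conjectured there that $a\geq N$ suffices. We prove this in a form where the unspecified factor $A$ is replaced by an asymptotic formula.

Let $r_d$ be the $\Z$-rank of $E_d$. Let $\chi_d$ be the logarithm of the volume of the unit ball of $V_d$, when $E_d$ has covolume one. The arithmetic Hilbert--Samuel formula \cite[Theorem 1.4]{Z} reads
\begin{equation}\label{HS}
\chi_d=\frac{\widehat c_1(\cL)^{N+1}}{(N+1)!}\,d^{N+1}+o(d^{N+1}).
\end{equation}
Put
$$\Gamma(d,h)=\{s\in E_d:\|s\|\leq e^h\},\qquad \Phi_z(d,h)=\min_{0\neq s\in\Gamma(d,h)}\|s\|(z).$$
The set $\Gamma(d,h)$ has about $e^{r_dh+\chi_d}$ elements. If their values at $z$ were thrown at random in a disk of radius $e^h$, then $\log\Phi_z(d,h)$ would be close to
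$$\mathcal G(d,h):=-\Big(\frac{r_d}2-1\Big)h-\frac{\chi_d}2 .$$
This number is of order $-d^N(d+h)$. In the next two theorems, $C$ and $d_0$ depend only on the polarization and on $\sigma_0$.

\begin{theorem}\label{lower}
For almost every $z\in M$ there is a constant $A(z)$ such that, for all $d\geq d_0$ and $h\geq0$,
$$\log\Phi_z(d,h)\geq\mathcal G(d,h)-\tfrac12\log(d+h)-C\log\big(d\log(d+h)\big)-A(z).$$
\end{theorem}

\begin{theorem}\label{upper}
Almost every $z\in M$ has the following properties.

a) If $N\geq2$, there is $A(z)$ such that, for all $d\geq d_0$ and $h\geq0$,
$$\log\Phi_z(d,h)\leq\mathcal G(d,h)+C\log(d+h)+A(z).$$

b) For any $N\geq1$ and every $d\geq d_0$,
$$\liminf_{h\to\infty}\frac{\log\Phi_z(d,h)-\mathcal G(d,h)}{\log h}=-\frac12 .$$
\end{theorem}

Part a) goes beyond the box principle, which gives an error of order $d^N$, see \eqref{box}. We do not prove a) for curves. There our upper and lower bounds differ by $O(d+\log(d+h))$.

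\begin{corollary}\label{conj}
For every $a\geq N$, almost every point of $M$ is of type $S_a$. Moreover, for almost every $z$,
$$\lim_{d\to\infty}\frac{\log\Phi_z(d,0)}{d^{N+1}}=-\frac{\widehat c_1(\cL)^{N+1}}{2\,(N+1)!}.$$
\end{corollary}

The proofs also apply to the classical measure of algebraic independence. Let $H(P)$ be the largest absolute value of a coefficient of $P$.

\begin{corollary}\label{poly}
Let $N\geq2$ and $0<\kappa\leq1$. For almost every $z\in\C^N$, all $d\geq d_0(N,\kappa)$ and all $H\geq e^{\kappa d}$, the minimum of $|P(z)|$ over the nonzero $P\in\Z[X_1,\dots,X_N]$ with $\deg P\leq d$ and $H(P)\leq H$ equals
$$H\,\max(1,|z_1|,\dots,|z_N|)^d\,(2H)^{-\frac12\binom{d+N}N}\,(\log H)^{O_{z,\kappa}(1)}.$$
The lower bound also holds for $N=1$.
\end{corollary}

The proof in \cite{G} bounds separately the volume of the set where each section is small, and loses a factor $d$ because a section may have a zero of order $d$. We use the ring structure to exclude, at most points, even the approximate double zeros. A stopping time argument shows that a very small value is accompanied by values of all intermediate sizes. These serve as the scale of a number system whose digits are polynomials of smaller degree. A section which is small together with a derivative would allow this system to represent more numbers than there are sections. The same expansions show that values and derivatives of integral sections can be counted by volumes. A first moment then gives Theorem \ref{lower}, and a second moment gives Theorem \ref{upper} a).

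We end with the earlier literature. Chudnovsky conjectured that $\log|P(z)|\geq-A(z)(\deg P+\log H(P))^{N+1}$ for almost all $z\in\C^N$. This was proved by Amoroso \cite{A}; see also Mikhailov \cite{M}. For related results based on elimination theory see \cite{P} and \cite[Chapter 15]{NP}, and for one variable see \cite[Chapter 8]{B}. These works are close to the first assertion of Corollary \ref{conj}, but they estimate $\log\Phi_z$ at best up to a constant factor. For \emph{fixed} $d$ and $K=\Q$, the exponent $r_d/2-1$ follows from Kleinbock's complex version \cite{K} of the theorem of Kleinbock and Margulis \cite{KM}, which extends Sprind\v zuk's theorem. It gives no information on the term $\chi_d$. Our Lemma \ref{gap} adapts the first step of the covering argument of \cite{KM}. The separation of small and large derivatives is the one used in Khintchine-type theorems \cite{BKM}. Counting lattice points by volume outside an exceptional set appears in \cite{BY}, and the proof of Theorem \ref{upper} b) is a form of the usual ubiquity argument.

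\section{Notations and basic facts}

The letters $C,c$ denote positive constants which depend only on the fixed data and may change from line to line. We assume $h\geq0$ and $d\geq d_0$, where $d_0$ is chosen after all other constants. Lebesgue measure is denoted by $\mu$. A set $Y$ is \emph{$\varepsilon$-dense in} $Z$ if each point of $Z$ is within $\varepsilon$ of a point of $Y$. We put
$$\Gamma=\Gamma(d,h),\qquad \ell=d+h,\qquad \Lambda=d\log\ell,\qquad n=n(d,h)=r_dh+\chi_d .$$
Thus $\mathcal G(d,h)=h-n/2$.

\subsection{Tools from Arakelov geometry}
We use only the following properties of the metrics and the norms.
\begin{itemize}
\item[(A1)] The metrics have Lipschitz local weights, and $\|\cdot\|$ is a norm on $V_d$ within a factor $d^C$ of the sup norm.
\item[(A2)] There is $\kappa\in(0,1]$ such that, for large $d$, the lattice $E_d$ contains $r_d$ independent sections of norm at most $e^{-\kappa d}$.
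\item[(A3)] The sequence $\chi_d/d^{N+1}$ converges.
\item[(A4)] For large $d$ and $z\in M$, some $p\in H^0(M,\cL^d)$ has $\sup_M\|p\|\leq1$ and $\|p\|(z)\geq c$.
\end{itemize}
For (A2), take $m$ large and generators of $E_m$ of norm $<1$. Then $\bigoplus_d E_d\otimes\Q$ is a finite module over the algebra they generate, which gives the claim. Property (A3) is \eqref{HS}. For (A4), normalize the Bergman kernel $K_d(\cdot,z)$, and use the Cauchy--Schwarz inequality and the uniform estimate $\|K_d(z,z)\|\asymp d^N$ of \cite{T}.

By (A2), every point of $V_d$ is within $r_de^{-\kappa d}\leq r_de^{h-\kappa\ell}$ of $E_d$. Comparing volumes gives
\begin{equation}\label{count}
\tfrac12e^{n(d,h')}\leq\#\Gamma(d,h')\leq2e^{n(d,h')}\qquad(h'\geq-\kappa d/2).
\end{equation}
The case $h'=-\kappa d/2$ shows that $\chi_d\geq cd^{N+1}$. Hence $n\asymp d^N\ell$. We shall constantly use that $\log\Lambda=o(\ell)$ and $\ell=o(n)$ as $d\to\infty$, uniformly in $h$.

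The box principle, applied to the values of $\Gamma(d,h-\log2)$, gives for every $z$
\begin{equation}\label{box}
\log\Phi_z(d,h)\leq h-n/2+r_d .
\end{equation}

\subsection{Coordinates}
Take $m$ with $\cL^m$ very ample on $X$. Given a point of $M$, general sections $s_0,\dots,s_N\in E_m$ have no common zero on $X$, and $x_i=s_i/s_0$ ($1\leq i\leq N$) are local coordinates at that point. So $M$ is covered by finitely many balls $U=B(z^*,R)$, $R\leq1$, in such coordinates, with the chart and a frame ${\bf e}$ of $\cL$ defined near the closure of $3U=B(z^*,3R)$. It suffices to prove the theorems on one such ball. We fix it and identify $3U$ with a subset of $\C^N$.

Let $\cP(D,b)$ be the set of $P\in\Z[X_1,\dots,X_N]$ of degree at most $D$ whose coefficients have absolute values summing to at most $e^b$. Cauchy's inequality for a coefficient of top degree gives, for $0\neq P\in\cP(D,b)$,
\begin{equation}\label{cauchy}
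\sup_{B(z,\varrho)}|P|\geq(\varrho/\sqrt N)^D\qquad(z\in\C^N,\ 0<\varrho\leq1).
\end{equation}
Let $\pi:X\to\P^N_\Q$ be the finite flat morphism defined by the $s_i$, and $q$ its degree.

\begin{lemma}\label{norm}
For $0\neq s\in\Gamma$ there is a nonzero $\Nm(s)\in\cP(Cd,C\ell)$, whose zero set is the affine part of $\pi(\div s)$, such that $|\Nm(s)(z)|\leq e^{C\ell}\|s\|(z)$ on $3U$.
\end{lemma}

\begin{proof}
The ring $\bigoplus E_d$ is finitely generated, and becomes finite over $\Q[s_0,\dots,s_N]$ after tensoring with $\Q$. So there is an integer $a\geq1$ such that $a^ds$ is integral over $\Z[s_0,\dots,s_N]$ for all $d$ and $s\in E_d$. Let $\Nm(s)\in\Z[x]$ be the norm of $(a^ds)^m/s_0^d$ from $K(X)$ to $\Q(x)$. Its value at $z\in\C^N$ is the product of the values of this function at the $q$ complex points above $z$, counted with multiplicity. At these points $\|s_0\|\geq c/(1+|z|)$. Thus $|\Nm(s)(z)|\leq e^{C\ell}(1+|z|)^{qd}$, which bounds the degree and the coefficients. If $z\in3U$, one factor is at most $e^{C\ell}\|s\|(z)$.
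\end{proof}

Taking $h=0$ and using \eqref{cauchy}, we see that $\|s\|\geq e^{-Cd}$ for $0\neq s\in E_d$.

\subsection{Jets}
Fix $w\in U$ and put $W=B(w,R/4d)$. All estimates will be uniform in $w$. For $s\in V_d$ define a holomorphic function on $3U$ by
$$\tilde s=e^{-h}\,\|{\bf e}\|(w)^d\,s/{\bf e}^d .$$
The ratio of $|\tilde s(z)|$ to $e^{-h}\|s\|(z)$ is $e^{O(d)}$ on $3U$, and $e^{O(1)}$ on $4W$. By Cauchy's inequalities, the derivatives of $\tilde s$ of order at most two are bounded on $2W$ by $d^Ce^{-h}\|s\|$. Put
$$J_z(s)=(\tilde s(z),\nabla\tilde s(z))\in\C^{N+1},\qquad{\bf B}=\{s\in V_d:\|s\|\leq e^h\}.$$

\begin{lemma}\label{jets}
Let $z\in2W$ and $|\Im z_1|\geq1/2\Lambda$.

a) The set $J_z({\bf B})$ contains $B(0,\Lambda^{-C})$. For $d/2\leq d'\leq d$, some $s\in V_{d'}$ has $\|s\|\leq1$ and $\|s\|(z)\geq\Lambda^{-C}$.

b) The image under $J_z$ of the uniform probability on ${\bf B}$ has density at most $\Lambda^C$. The density is at least $\Lambda^{-C}$ on $B(0,3\beta)$, where $\beta\leq1/8$ is a fixed negative power of $\Lambda$.
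\end{lemma}

\begin{proof}
Take $p$ of degree $d-3m$ as in (A4), and put $t=p\,s_0(s_1-\bar z_1s_0)^2$. Then $\|t\|(z)\geq c\Lambda^{-2}$. The sections $e^ht\,(\alpha_0+\sum\alpha_i(x_i-z_i))$ are holomorphic on $M$. Solving a triangular system, we see that they realize every jet of norm at most one with $|\alpha|\leq\Lambda^C$. Adding the conjugate section gives an element of $V_d$ with the same jet. Indeed, if $\sigma_0$ is not real, the conjugate lives on another component. If $\sigma_0$ is real, $t$ vanishes to order two at the conjugate of $z$. The construction works equally in degree $d'$, which proves a).

Let $f$ be the density. It is even, and $f^{1/r_d}$ is concave on $J_z({\bf B})$ by the Brunn--Minkowski inequality. Hence $f\leq f(0)$ everywhere, and $f\geq f(0)/4$ on $r_d^{-1}J_z({\bf B})$. Since $J_z({\bf B})$ lies between balls of radii $\Lambda^{-C}$ and $\Lambda^C$, part b) follows.
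\end{proof}

\section{A volume computation on balls}

We recall \cite[Theorem 4.4.5]{H}: there is $C(k)$ such that every plurisubharmonic function $u<1$ on the unit ball of $\C^k$ with $u(0)=0$ satisfies $\int_{|y|<1/2}e^{-u}\leq C(k)$. The point of the next lemma is that the number of functions plays no role.

\begin{lemma}\label{gap}
There is $C=C(k)$ with the following property. Let $a\geq\nu\geq1$. Let $\cF$ be a finite set of holomorphic functions on $B(0,3)\subset\C^k$, bounded by one, such that
$$\sup_{B(y,\varrho)}|f|\geq e^{-a}\varrho^\nu\qquad(f\in\cF,\ y\in B(0,2),\ 0<\varrho\leq1).$$
Let $t\geq Ca$ and $\Delta>0$. Then the following holds for all $y\in B(0,1)$ outside a set of measure at most $Ce^{-\Delta/C\nu}$. If $0<\varrho\leq1$ and some $f\in\cF$ is bounded by $e^{-t}$ on $B(y,\varrho)$, then some $g\in\cF$ satisfies
$$e^{-t-\Delta}\leq|g(y)|\leq e^{-t},\qquad|\nabla g(y)|\leq e^{C\nu-t}/\varrho .$$
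\end{lemma}

\begin{proof}
Consider the half-open dyadic cubes of diameter at most one which meet $B(0,1)$. Call a cube \emph{low} if some member of $\cF$ is bounded by $e^{-t}$ on it. The maximal low cubes are disjoint and lie in $B(0,2)$.

Let $Q$ be one of them, $y_Q$ its centre and $\lambda$ the diameter of its parent. Choose $g\in\cF$ bounded by $e^{-t}$ on $Q$. As $Q\supset B(y_Q,c\lambda)$, we have $e^{-a}(c\lambda)^\nu\leq e^{-t}$, so $\log(1/3\lambda)\geq t/2\nu$. In particular the parent is one of our cubes. It is not low, so it contains a point $y_1$ with $|g(y_1)|>e^{-t}$.

The function $\log\sup_{B(y_Q,r)}|g|$ is convex in $\log r$. It exceeds $-t$ at $r=3\lambda$ and is at most zero at $r=1$. Its slope for $r\leq3\lambda$ is therefore at most $2\nu$. Comparing with $r=c\lambda$, we get
\begin{equation}\label{double}
|g|<e^{C\nu-t}\quad\text{on }B(y_Q,3\lambda).
\end{equation}
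Apply the theorem recalled above to $(C\nu)^{-1}\log|g/g(y_1)|$ on $B(y_1,2\lambda)$. It shows that $\{y\in Q:|g(y)|<e^{-t-\Delta}\}$ has measure at most $Ce^{-\Delta/C\nu}\mu(Q)$. Remove this set from each $Q$.

If $y$ and $\varrho$ are as in the statement, then $y$ lies in some maximal low cube $Q$. Its parent is not contained in $B(y,\varrho)$, so $\lambda\geq\varrho$. The function $g$ attached to $Q$ has the required properties, by \eqref{double} and Cauchy's inequality.
\end{proof}

\section{Integer polynomials at almost every point}

We shall use the greedy algorithm for digit expansions in the following form.

\begin{lemma}\label{greedy}
Let $y_1,\dots,y_k\in\C^*$ satisfy $|y_{i+1}|\geq\varepsilon|y_i|$. Let $\cD\subset\C$ be $\varepsilon\Theta$-dense in the disk $|y|\leq\Theta$. Then every $y$ with $|y|\leq\Theta|y_1|$ is within $\varepsilon\Theta|y_k|$ of a sum $\sum a_iy_i$ with $a_i\in\cD$.
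\end{lemma}

\begin{proof}
Choose $a_1$ with $|y-a_1y_1|\leq\varepsilon\Theta|y_1|\leq\Theta|y_2|$, and iterate.
\end{proof}

\begin{proposition}\label{dense}
There are $c_0,D_0>0$ such that, for almost every $z\in U$ and all but finitely many pairs of integers $D_0\leq D\leq b$, the set
$$\{(P(z),\nabla P(z)):P\in\cP(D,b)\}$$
is $\exp(-c_0D^Nb)$-dense in the closed unit ball of $\C^{N+1}$.
\end{proposition}

\begin{proof}
We may assume that no $z_j$ is real. Below, $b$ is large in terms of $z$, but the constants do not depend on $z$. Put $k=\binom{D+N}N$, $T=bk/8$ and $\Delta=D\log^2b$.

\emph{Step 1: values of all sizes.} The members of $\cP(D,b)$ are bounded by $e^{C_1b}$ on $3U$. At least $e^{bk/2}$ of them have all their coefficients in $[0,e^b/k]$. If $D_0$ is large, the box principle gives, for each $z\in U$, a nonzero $P\in\cP(D,b)$ with $|P(z)|<e^{-T}$.

By \eqref{cauchy}, Lemma \ref{gap} applies to the functions $e^{-C_1b}P(z^*+Ry)$, $0\neq P\in\cP(D,b)$, with $a=Cb$ and $\nu=D$. Hence, for a constant $C_2\geq1$ and for $z$ outside a set of measure $CTe^{-c\log^2b}$, every integer $t\in[C_2b,T]$ admits $P_t\in\cP(D,b)$ with
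$$e^{-t-\Delta}\leq|P_t(z)|\leq e^{-t}.$$
These measures are summable over $D\leq b$. By the Borel--Cantelli lemma, we may assume that the $P_t$ exist for all large $b$.

\emph{Step 2: the values at $z$ of $\cP(2D,C_3b)$ are $e^{-T/2}$-dense in the unit disk.} Apply Lemma \ref{greedy} to the sequence consisting of $1$ followed by the $P_t(z)$, with $\varepsilon=e^{-C_2b-\Delta}$. Fix an integer $C_0$ such that each $\Z+\Z z_j$ is $C_0$-dense in $\C$. It can be chosen independently of $z\in U$.

If $\Delta\leq b$, take $\Theta=C_0/\varepsilon$ and use as digits the polynomials $a+a'X_1$ with $|a|,|a'|\leq e^{Cb}$. The resulting sums lie in $\cP(D+1,Cb)$, and the error is at most $C_0e^{1-T}$.

If $\Delta>b$, apply the case just proved to $D'=\lceil\log^3b\rceil$. It gives digits in $\cP(2D',Cb)$ whose values are $\varepsilon$-dense in the unit disk, because $bD'/16\geq C_2b+\Delta$. Take $\Theta=1$. Since $2D'\leq D$, the claim follows again.

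\emph{Step 3: derivatives.} Put $\cD=\cP(2D,C_3b)$, and let $G=e^{Cb}$ bound the gradients of its members at $z$. Put $u=\lceil G^2\rceil$. For each $j$, choose integers $a_j,a_j'$ with $|uz_j^2+a_j'z_j+a_j|\leq C_0$. Then choose $F_j\in\cD$ such that
$$Q_j=uX_j^2+a_j'X_j+a_j-C_0F_j$$
satisfies $|Q_j(z)|\leq C_0e^{-T/2}$. Up to $O(G)$, the matrix of the $\nabla Q_j(z)$ is diagonal, with entries of modulus at least $2u|\Im z_j|$. So its least singular value is at least $2G$.

Let $(y,y')$ be in the unit ball. Choose $A_0\in\cD$ with $|A_0(z)-y|\leq e^{-T/2}$. Write $y'-\nabla A_0(z)=\sum\alpha_j\nabla Q_j(z)$ with $|\alpha_j|\leq1$, and choose $A_j\in\cD$ with $|A_j(z)-\alpha_j|\leq e^{-T/2}$. The polynomial $A_0+\sum A_jQ_j$ lies in $\cP(C_4D,C_4b)$, and its jet is within $e^{Cb-T/2}\leq e^{-T/3}$ of $(y,y')$. To conclude, apply this to $(\lfloor D/C_4\rfloor,\lfloor b/C_4\rfloor)$.
\end{proof}

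\section{Regular points}

We shall choose small positive constants $\eta_1,\gamma,\eta_2,\zeta$, in this order, with $\gamma\leq1/10$ and $\zeta<\gamma/20$. Put
$$\rho=e^{-\gamma n},\qquad\theta=\rho^{1/10}.$$

\begin{definition}
A point $z\in U$ is \emph{regular} for $(d,h)$ if $|\Im z_1|\geq1/\Lambda$ and the density property of Proposition \ref{dense} holds at $z$ for the two pairs $(\lfloor\eta_id\rfloor,\lfloor\eta_i\ell\rfloor)$, $i=1,2$. A point is \emph{nearly regular} if it is within $3\rho$ of a regular point of $W$.
\end{definition}

Almost every $z\in U$ is regular as soon as $\ell$ is large in terms of $z$. Lemma \ref{jets} applies at every nearly regular point.

\begin{lemma}\label{approx}
Let $z$ be nearly regular. Every class in $V_d/E_d$ contains a section $v$ with
$$\|v\|\leq e^{h-\kappa\ell/3},\qquad|\tilde v(z)|\leq\rho^2,\qquad|\nabla\tilde v(z)|\leq\rho .$$
\end{lemma}

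\begin{proof}
Let $z_0\in W$ be regular with $|z-z_0|\leq3\rho$. Put $D=\lfloor\eta_1d\rfloor$, $b=\lfloor\eta_1\ell\rfloor$ and $d'=d-mD$. The constants $C$ below do not depend on $\eta_1$, which we take small in terms of them and of $\kappa$.

Take the section of degree $d'$ given by Lemma \ref{jets} a) at $z_0$, multiply it by $e^{h-\kappa\ell/2}$, and round it to an element $t'\in E_{d'}$. The rounding error is at most $d^Ce^{h-\kappa\ell+mD}$. So $t=t's_0^D$ satisfies
$$|\tilde t(z_0)|\geq\Lambda^{-C}e^{-\kappa\ell/2-CD},\qquad|J_{z_0}(t)|\leq\Lambda^Ce^{-\kappa\ell/2+CD}.$$
Choose $v_0$ in the given class with $\|v_0\|\leq r_de^{h-\kappa\ell}$. The jet of $\tilde v_0/\tilde t$ at $z_0$ has norm at most $\Lambda^Ce^{-\kappa\ell/2+CD}\leq1$. By regularity, it is within $\exp(-c_0D^Nb)$ of the jet of some $P\in\cP(D,b)$.

The section $tP(x)$ belongs to $E_d$ and has norm at most $\Lambda^Ce^{h-\kappa\ell/2+CD+b}$. Hence $v=v_0-tP(x)$ has norm at most $e^{h-\kappa\ell/3}$. Moreover $|J_{z_0}(v)|\leq\exp(-c_0D^Nb)\leq\rho^3$ if $\gamma$ is small. The second derivatives of $\tilde v$ on $2W$ are at most $d^Ce^{-\kappa\ell/3}$, and Taylor's formula concludes.
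\end{proof}

Let $e_1=(1,0,\dots,0)\in\C^N$, and denote by $S^\rho$ the closed $\rho$-neighbourhood of a set $S$.

\begin{corollary}\label{equi}
Let $z$ be nearly regular, $\alpha\geq2\rho^2$ and $S\subset\C^N$. Then
\begin{equation}\label{up}
\#\{s\in\Gamma:|\tilde s(z)|\leq\alpha,\ \nabla\tilde s(z)\in S\}\leq\Lambda^Ce^n\alpha^2\mu(S^\rho).
\end{equation}
If moreover $\alpha\leq\rho$, then
\begin{equation}\label{down}
\#\{s\in\Gamma:|\tilde s(z)|\leq\alpha,\ |\nabla\tilde s(z)-\beta e_1|\leq\beta/20\}\geq\Lambda^{-C}e^n\alpha^2 .
\end{equation}
\end{corollary}

\begin{proof}
The compact set defined by the inequalities of Lemma \ref{approx} contains a measurable fundamental domain for $E_d$. The bodies ${\bf B}_\pm=(1\pm e^{-\kappa\ell/3}){\bf B}$ have volume between $e^n/2$ and $2e^n$.

The translates of the domain by the sections in \eqref{up} lie in
$$\{v\in{\bf B}_+:|\tilde v(z)|\leq2\alpha,\ \nabla\tilde v(z)\in S^\rho\}.$$
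Its translates by the sections in \eqref{down} cover
$$\{v\in{\bf B}_-:|\tilde v(z)|\leq\alpha/2,\ |\nabla\tilde v(z)-\beta e_1|\leq\beta/40\}.$$
Lemma \ref{jets} b) estimates both volumes.
\end{proof}

The next lemma says that the sections with a small derivative cannot take values of all sizes.

\begin{lemma}\label{chain}
Let $z$ be nearly regular and let $\xi\in\C^N$ be a unit vector. There is an integer $t\in[\gamma n/10,(\frac12-\zeta)n]$ such that no $s\in\Gamma$ satisfies
$$e^{-t-\zeta n}\leq|\tilde s(z)|\leq e^{-t+\zeta n},\qquad|\partial_\xi\tilde s(z)|\leq\theta^{1/3}.$$
\end{lemma}

\begin{proof}
Suppose that such a section $g_t$ exists for each $t$. Put $D=\lfloor\eta_2d\rfloor$ and $b=\lfloor\eta_2\ell\rfloor$. Consider the functions
$$F=\tilde g+\sum_tP_t\,\tilde g_t,\qquad g\in\Gamma,\quad P_t\in\cP(D,b).$$
Each is determined by the section $s_0^D(g+\sum P_t(x)g_t)$, which lies in $\Gamma(d+mD,h+C\eta_2\ell)$. By (A3),
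$$n(d+mD,h+C\eta_2\ell)\leq(1+C\eta_2+o(1))\,n$$
as $d\to\infty$, uniformly in $h$ and with $C$ independent of $\eta_2$. For small $\eta_2$, it follows from \eqref{count} that there are at most $e^n\theta^{-1/4}$ functions $F$.

The values of $\cP(D,b)$ at $z$ are dense in the unit disk up to an error $\exp(-c_0D^Nb)+\rho e^{Cb}$. Choose $\zeta$ so that this is at most $e^{-3\zeta n}$.

Let $(y,y')\in\C^2$ have norm at most $\Lambda^{-C}$. By Lemmas \ref{jets} and \ref{approx}, some $g\in\Gamma$ satisfies $|\tilde g(z)-y|\leq\rho^2$ and $|\partial_\xi\tilde g(z)-y'|\leq\rho$. Expand $y-\tilde g(z)$ along the sequence $\tilde g_t(z)$ by Lemma \ref{greedy}, with $\Theta=1$ and $\varepsilon=e^{-3\zeta n}$. We obtain $F$ with
$$|F(z)-y|\leq e^{-n/2},\qquad|\partial_\xi F(z)-y'|\leq\rho+ne^{Cb}(\theta^{1/3}+\theta^{1/2})\leq\theta^{1/4}.$$
Thus a ball of radius $\Lambda^{-C}$ in $\C^2$ is covered by $e^n\theta^{-1/4}$ bidisks of volume $O(e^{-n}\theta^{1/2})$. This is impossible, because $\theta^{1/4}$ is smaller than any fixed negative power of $\Lambda$.
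\end{proof}

\section{$S_a$ points are full if $a\geq N$}

We first discard the sections with a small derivative. The statement allows a submanifold, which will be needed in the next section.

\begin{proposition}\label{flat}
Fix $C_*>0$. Let $1\leq k\leq N$, and let $\psi$ be a holomorphic map from $B(0,3)\subset\C^k$ to $3U$ with $|\partial_1\psi|\geq e^{-\ell}$. Let $\Sigma\subset\Gamma$ satisfy
\begin{equation}\label{hyp}
\sup_{B(y,\varrho)}|\tilde s\circ\psi|\geq e^{-n/\sqrt d}\varrho^{C_*n/\ell}\qquad(s\in\Sigma,\ y\in B(0,2),\ 0<\varrho\leq1).
\end{equation}
Consider the $y\in B(0,1)$ such that $\psi(y)$ is nearly regular and some $s\in\Sigma$ satisfies
$$|\tilde s(\psi(y))|\leq e^{-(1-\zeta)n/2},\qquad|\nabla(\tilde s\circ\psi)(y)|\leq\theta^{1/2}.$$
They form a set of measure at most $e^{-c\ell}$, where $c$ and $d_0$ may depend on $C_*$.
\end{proposition}

\begin{proof}
The functions $e^{-Cd}\tilde s\circ\psi$, $s\in\Sigma$, are bounded by one. Apply Lemma \ref{gap} to them with $a=2n/\sqrt d$, $\nu=C_*n/\ell$, $\Delta=\zeta n$, and each integer $t$ in the range of Lemma \ref{chain}. The exceptional sets have total measure at most $e^{-c\ell}$.

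Suppose that $y$ lies outside them and satisfies the conditions of the statement for some $s$. Put $\varrho=e^{-t}\theta^{-2/5}$, and note that $e^{-t}\leq\theta$. On $B(y,\varrho)$, Taylor's formula gives
$$|e^{-Cd}\tilde s\circ\psi|\leq e^{-(1-\zeta)n/2}+\varrho\theta^{1/2}+C\varrho^2\leq e^{-t}.$$
Let $z=\psi(y)$, and let $\xi$ be the direction of $\partial_1\psi(y)$. For every $t$, Lemma \ref{gap} gives $g_t\in\Sigma$ with
$$e^{-t-\zeta n}\leq|\tilde g_t(z)|\leq e^{-t+Cd},\qquad|\partial_\xi\tilde g_t(z)|\leq e^{\ell+Cd+C\nu}\theta^{2/5}\leq\theta^{1/3}.$$
This contradicts Lemma \ref{chain}.
\end{proof}

\begin{proposition}\label{first}
Let $0<\epsilon\leq e^{-(1-\zeta)n/2}$ and $u_0>0$. The regular points $z\in W$ at which some nonzero $s\in\Gamma$ satisfies $|\tilde s(z)|\leq\epsilon$ and $|\nabla\tilde s(z)|\leq u_0$ form a set of measure at most
$$e^{-c\ell}+\Lambda^Ce^n\epsilon^2u_0^{2N}.$$
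\end{proposition}

\begin{proof}
By Lemma \ref{norm} and \eqref{cauchy}, condition \eqref{hyp} holds for $\psi(y)=z^*+Ry$ and $\Sigma=\Gamma\setminus\{0\}$. So we may assume $|\nabla\tilde s(z)|\geq\theta$.

Cover the regular points of $W$ by $O(\rho^{-2N})$ balls $B(z_0,\rho)$ with regular centres in $W$. On such a ball, $\nabla\tilde s$ varies by at most $d^C\rho=o(\theta)$. If $s$ contributes there, then for some integral power of two $u\in[\theta/2,4u_0]$,
$$u/2<|\nabla\tilde s(z_0)|\leq u,\qquad|\tilde s(z_0)|\leq3u\rho .$$
By \eqref{up}, there are at most $\Lambda^Ce^n\rho^2u^{2N+2}$ such sections.

For each of them, slice the ball by complex lines in a direction where the derivative at $z_0$ is largest. In each slice, $\{|\tilde s|\leq\epsilon\}$ has diameter at most $8\epsilon/u$. So this set has measure at most $C\rho^{2N-2}\epsilon^2u^{-2}$ in the ball. Summing over $s$, over $u$ and over the balls gives the result.
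\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Apply Proposition \ref{first} with $\epsilon=e^{-n/2}\ell^{-1/2}\Lambda^{-C'}$ and $u_0=d^C$, which makes the condition on the gradient void. Cover $U$ by $O(d^{2N})$ balls $W$. The regular $z\in U$ with $\Phi_z(d,h)<ce^h\epsilon$ have measure at most
$$\Lambda^C(e^{-c\ell}+\ell^{-1}\Lambda^{-2C'}).$$
For large $C'$, this is summable over $d\geq d_0$ and $h\in r_d^{-1}\Z_{\geq0}$. By the Borel--Cantelli lemma, almost every $z$ satisfies the inequality for all but finitely many of these pairs. The remaining pairs are absorbed in $A(z)$, since $\Phi_z>0$ almost everywhere. For general $h$, round up to a multiple of $1/r_d$, which changes $n$ by at most one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conj}]
Since $n\leq Cd^N\ell$, Theorem \ref{lower} gives the inequality of type $S_N$ for $d\geq d_0$. For $d<d_0$, apply it to $s^{d_0}$. Scaling the metrics changes $\log\|s\|$ and $\log\|s\|(z)$ by $O(d)$, so this assertion holds for every arithmetic polarization. The limit follows from Theorem \ref{lower}, \eqref{box} and \eqref{HS}.
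\end{proof}

\section{The inequality is sharp}

\subsection{Proof of Theorem \ref{upper} a)}
Assume $N\geq2$. Let $\lambda$ be a fixed positive power of $\ell$, to be chosen at the end; only $d_0$ will depend on this choice. Define $\epsilon$ by $e^n\epsilon^2=\lambda$, and put $\epsilon'=\rho^{3/2}$.

Choose $\tau=\Lambda^{-C}$ so small that $B(w,10\tau)\subset W$ and that, for every $s\in\Gamma$, the gradient $\nabla\tilde s$ varies by at most $\beta/20$ on this ball. Let $F$ be the set of regular points of $B(w,\tau)$, and $\Omega$ its $2\rho$-neighbourhood. Put
$$\cS=\{s\in\Gamma:\ |\tilde s(w)|\leq2\beta\tau,\quad|\nabla\tilde s-\beta e_1|\leq\beta/10\text{ on }B(w,10\tau)\}.$$
For $z\in F$, the sections counted in \eqref{down} belong to $\cS$.

For $s\in\cS$, let $T_s=\{z\in\Omega:|\tilde s(z)|\leq\epsilon\}$. We want to show that these tubes cover most of $F$. Define $T_s^*\subset T_s$ as follows. If the divisor of $s$ on $X$ is singular, put $T_s^*=T_s$. Otherwise, $T_s^*$ consists of the $z\in T_s$ for which some $s'\in\cS\setminus Ks$ satisfies
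$$z\in T_{s'},\qquad|\nabla\tilde s\wedge\nabla\tilde s'|(z)\leq2\theta .$$

\begin{lemma}\label{tubes}
We have
$$\sum_{s\in\cS}\#(Ks\cap\Gamma)\,\mu(T_s)\leq\Lambda^C\lambda,\qquad\sum_{s\in\cS}\mu(T_s^*)\leq\Lambda^C\lambda e^{-c\ell}.$$
\end{lemma}

We postpone the proof and first deduce the theorem. For $y\in\C$ put
$$u(y)=1_{|y|\leq\epsilon},\qquad v(y)=(\epsilon/\epsilon')^2\,1_{|y|\leq\epsilon'}.$$
On $\Omega$, put $u_s=u\circ\tilde s$, $v_s=v\circ\tilde s$ and
$$Z=\sum_{s\in\cS}1_{T_s\setminus T_s^*},\qquad Z^*=\sum_{s\in\cS}1_{T_s^*},\qquad Y=\sum_{s\in\cS}v_s .$$
By Corollary \ref{equi}, we have $Y\leq\Lambda^C\lambda$ on $\Omega$ and $Y\geq\Lambda^{-C}\lambda$ on $F$.

Fix $z_0\in F$ and $B=B(z_0,2\rho)$. Call an ordered pair $(s,s')\in\cS^2$ \emph{transverse} if $|\nabla\tilde s\wedge\nabla\tilde s'|(z_0)>\theta$, and \emph{tangent} otherwise. For a tangent pair, the wedge product is at most $2\theta$ on $B$. Such a pair therefore contributes to $Z^2$ on $B$ only if $s'\in Ks$. Expanding the square and using $Z+Z^*=\sum u_s$, we find on $B$
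\begin{equation}\label{square}
\begin{split}
(Z-Y)^2\leq{}&\sum_{\rm transverse}(u_s-v_s)(u_{s'}-v_{s'})+\sum_{\rm tangent}v_sv_{s'}\\
&+\sum_s\#(Ks\cap\Gamma)\,u_s+2Z^*Y .
\end{split}
\end{equation}
We integrate this against $\omega(z)=\max(0,2-|z-z_0|/\rho)$.

\emph{Tangent pairs.} For fixed $s$ and $z\in B$, the vector $\nabla\tilde s'(z)$ lies in the unit ball and within $3\theta/\beta$ of the line $\C\nabla\tilde s(z)$. Since $N\geq2$, inequality \eqref{up} bounds the second sum in \eqref{square} by $\Lambda^C\lambda^2\theta^2$.

\emph{Transverse pairs.} Let $p$ be the orthogonal projection onto the common kernel of $d\tilde s(z_0)$ and $d\tilde s'(z_0)$. Put $\Psi(z)=(\tilde s(z),\tilde s'(z),p(z-z_0))$. We have $|\det d\Psi(z_0)|>\theta$, and $d\Psi$ is bounded and varies by $o(\theta)$ on $B(z_0,3\rho)$. So $\Psi$ is injective there, with $|\det d\Psi|\geq\theta/2$ and $\|d\Psi^{-1}\|\leq C/\theta$.

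It follows that the density of $\Psi_*(\omega\mu)$ is Lipschitz with constant $C\rho^{-1}\theta^{-3}$. On its support, the last $N-2$ coordinates are at most $2\rho$. The function $u-v$ has integral zero, has $L^1$ norm $O(\epsilon^2)$, and is supported in $|y|\leq\epsilon'$. Integrating first in the first coordinate, we obtain
$$\Big|\int\omega\,(u_s-v_s)(u_{s'}-v_{s'})\,d\mu\Big|\leq C\frac{\epsilon'}{\rho\theta^3}\,\epsilon^4\rho^{2N-4}=C\theta^2\epsilon^4\rho^{2N-4}.$$
Only sections with $|\tilde s(z_0)|\leq\rho$ occur, and by \eqref{up} there are at most $\Lambda^Ce^n\rho^2$ of them. So the transverse pairs contribute at most $\Lambda^C\lambda^2\theta^2\rho^{2N}$.

Now let $z_0$ run through a maximal $\rho$-separated subset of $F$. The balls $B(z_0,\rho)$ cover $F$, and the balls $B(z_0,2\rho)$ have bounded overlap. Lemma \ref{tubes} controls the last two terms of \eqref{square}, and we get
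$$\int_F(Z-Y)^2\,d\mu\leq\Lambda^C(\lambda+\lambda^2e^{-c\ell}).$$
Hence $\mu\{z\in F:Z(z)=0\}\leq\Lambda^C(\lambda^{-1}+e^{-c\ell})$.

Cover $U$ by $\Lambda^C$ balls $B(w,\tau)$. The regular $z\in U$ with $\Phi_z(d,h)>Ce^h\epsilon$ have measure at most $\Lambda^C(\lambda^{-1}+e^{-c\ell})$. If $\lambda$ is a large enough power of $\ell$, this is summable over $d\geq d_0$ and $h\in r_d^{-1}\Z_{\geq0}$. We conclude by the Borel--Cantelli lemma, rounding a general $h$ down. \qed

\begin{proof}[Proof of Lemma \ref{tubes}]
Write $w=(w_1,w')$. Let $s\in\cS$ and $y\in B(0,3)\subset\C^{N-1}$. The map
$$z_1\mapsto z_1-\beta^{-1}\tilde s(z_1,w'+2\tau y)$$
is a contraction of the disk $|z_1-w_1|\leq3\tau$. Its fixed point gives a holomorphic parametrization $\psi_s(y)=(z_1(y),w'+2\tau y)$ of a piece of $\div s$. A point $(z_1,w'+2\tau y)$ of $T_s$ has $|y|<1$, and it lies within $2\epsilon/\beta$ of $\psi_s(y)$. In particular, $\mu(T_s)\leq\Lambda^C\epsilon^2$.

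\emph{Proportional sections.} Consider the $K$-lines whose shortest nonzero vector in $E_d$ has norm in $(e^{h-j-1},e^{h-j}]$, for an integer $j\geq0$. They exist only for $j\leq C\ell$, by the remark after Lemma \ref{norm}. By packing, each contains at most $e^{C(j+1)}$ points of $\Gamma$. By \eqref{count}, their number is at most
$$2\exp\big(n-r_d\min(j,\kappa\ell/2)\big)\leq2e^{n-cjr_d}.$$
Thus $\sum_{0\neq s\in\Gamma}\#(Ks\cap\Gamma)\leq Ce^n$, which gives the first inequality.

\emph{Singular divisors.} For large $d$, the sections in $H^0(M,\cL^d)$ with singular divisor are the zeros of the discriminant. Its degree is the $N$-th Chern number of the bundle of first jets of $\cL^d$ \cite[Chapter 2]{GKZ}, which is $O(d^N)$.

Let $t_i$ be the sections of (A2). They span $H^0(M,\cL^d)$ over $\C$. Let $\mathcal B$ be the set of sums $\sum a_it_i$ with integers $0\leq a_i\leq e^{\kappa\ell/2}$. By the Schwartz--Zippel bound for the zeros of a polynomial in a box, a proportion at most $Cd^Ne^{-\kappa\ell/2}$ of any translate of $\mathcal B$ is singular. Average over the translates by the elements of $\Gamma-\mathcal B\subset\Gamma(d,h+1/r_d)$. We find that at most $e^{n-c\ell}$ members of $\Gamma$ are singular. They contribute at most $\Lambda^C\lambda e^{-c\ell}$ to the second sum.

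\emph{Smooth divisors.} Let $s\in\cS$ have a smooth divisor. It is ample and $N\geq2$, so it is connected, hence prime. We claim that \eqref{hyp} holds for $\psi_s$ and $\Sigma=\Gamma\setminus Ks$.

Let $s'\in\Sigma$. At most $q$ prime divisors of $X$ lie above $\pi(\div s)$. The sections $s$ and $s'$ have no common component, so on each of these divisors $s'+js$ vanishes for at most one $j$. Hence, for some $j\in\{0,\dots,q\}$, the polynomials $\Nm(s)$ and $\Nm(s'+js)$ are coprime over $\Q$. The first one involves $X_1$, since it vanishes on the image of $\psi_s$.

Their resultant $P$ with respect to $X_1$ is thus a nonzero element of $\Z[X_2,\dots,X_N]$ of degree at most $Cd^2$. Expanding the Sylvester determinant writes $P$ as a combination of the two norms, with coefficients in $\cP(Cd^2,Cd\ell)$. By Lemma \ref{norm},
$$|P(w'+2\tau y)|\leq e^{Cd\ell}\,|\tilde s'(\psi_s(y))| .$$
By \eqref{cauchy}, it follows that
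$$\sup_{B(y,\varrho)}|\tilde s'\circ\psi_s|\geq e^{-Cd\ell-Cd^2\log\Lambda}\,\varrho^{Cd^2}.$$
Since $n\geq cd^2\ell$, this proves the claim.

Finally, let $z=(z_1,w'+2\tau y)\in T_s^*$, with $s'$ as in the definition. The point $\psi_s(y)$ is nearly regular, and $|\tilde s'(\psi_s(y))|\leq\Lambda^C\epsilon\leq e^{-(1-\zeta)n/2}$. The partial derivatives of $\tilde s'\circ\psi_s$ are
$$2\tau\,(\partial_1\tilde s\,\partial_i\tilde s'-\partial_i\tilde s\,\partial_1\tilde s')/\partial_1\tilde s\qquad(2\leq i\leq N),$$
so its gradient at $y$ is at most $\Lambda^C\theta\leq\theta^{1/2}$. By Proposition \ref{flat}, these $y$ form a set of measure at most $e^{-c\ell}$. Fubini's theorem gives $\mu(T_s^*)\leq\Lambda^C\epsilon^2e^{-c\ell}$, and it remains to sum over $s$.
\end{proof}

\subsection{Proof of Theorem \ref{upper} b)}
Fix $d\geq d_0$ and $W$. Constants may now depend on $d$. The lower limit is at least $-1/2$ by Theorem \ref{lower}. Suppose it is larger on a subset of $U\cap W$ of positive measure. Then there are $\varepsilon\in(0,1/6)$, $h_0$ and a set $F\subset U\cap W$ of positive measure such that
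$$|\tilde s(z)|>2\epsilon_h,\qquad\epsilon_h:=h^{-1/2+3\varepsilon}e^{-n/2},$$
for all $z\in F$, $h\geq h_0$ and $0\neq s\in\Gamma(d,h)$.

By \eqref{box}, each $z\in F$ admits a nonzero $s\in\Gamma(d,h)$ with $|\tilde s(z)|\leq Ce^{-n/2}$. The measure of the non-regular points tends to zero as $h\to\infty$. So Proposition \ref{first} shows that, for large $h$, we have $|\nabla\tilde s(z)|>h^{-\varepsilon}$ on a subset of $F$ of measure at least $\mu(F)/2$.

Take $z$ in this subset, and put $\varrho_h=h^{2\varepsilon}e^{-n/2}$. On $B(z,\varrho_h)$, the function $\tilde s$ differs by $o(\epsilon_h)$ from an affine function with bounded gradient which has a zero in $B(z,\varrho_h/2)$. Therefore $|\tilde s|\leq\epsilon_h$ on a proportion at least $c(\epsilon_h/\varrho_h)^2=ch^{-1+2\varepsilon}$ of this ball. Such points are at distance at least $c\epsilon_h$ from $F$. By Vitali's covering lemma,
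$$\mu\{y:c\epsilon_h\leq{\rm dist}(y,F)\leq\varrho_h\}\geq ch^{-1+2\varepsilon}\mu(F).$$
For $h=j^{1+\varepsilon}$ and large integers $j$, these subsets of $2W$ are pairwise disjoint. The sum of their measures diverges, which is a contradiction. \qed

\section{An application to measures of algebraic independence}

\begin{proof}[Proof of Corollary \ref{poly}]
Take $\cX=\P^N_\Z$ and $\cL=\mathcal O(1)$, and identify $E_d$ with the integer polynomials of degree at most $d$. Put
$$\|P\|(z)=\frac{e^{-\kappa d}|P(z)|}{\max(1,|z_1|,\dots,|z_N|)^d},\qquad\|P\|=e^{-\kappa d}H(P).$$
The sup norm lies between $\|P\|$ and $r_d\|P\|$, so (A1) holds. The monomials give (A2). We have $\chi_d=r_d(\kappa d+\log2)$, which gives (A3). A multiple of the $d$-th power of the largest homogeneous coordinate gives (A4).

Theorems \ref{lower} and \ref{upper} therefore apply. For $h=\log H-\kappa d$, we have $n=\binom{d+N}N\log(2H)$ and $\ell\leq C\log H$. Substituting these values gives the formula.
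\end{proof}

\end{document}
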